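\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Jac}{\mathrm{Jac}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
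\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\ecodim}{ecodim}

\begin{document}

\title{Arcs of finite embedding codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Chiu, de Fernex, and Docampo: the arc
space of a scheme of finite type over a field has finite embedding codimension
exactly at the arcs that meet the smooth locus, and at such an arc the
embedding codimension is at most the order of the Jacobian ideal. The proof
uses only basic dimension theory and the Jacobian criterion, and it needs no
hypothesis on the ground field or on the residue field of the arc. The converse
to the theorem of Drinfeld, Grinberg, and Kazhdan follows.
\end{abstract}

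\maketitle

\section{Introduction}

In this paper we give an elementary proof of the main theorem of
\cite{CdFD22}, which determines where the singularities of an arc space have
finite embedding codimension.

The \emph{embedding codimension} of a local ring $(A,\fm,L)$ is defined in
\cite{CdFD22} as
\[
  \ecodim(A) := \height(\ker(\gamma)),
\]
where $\gamma \colon \Sym_L(\fm/\fm^2) \to \gr(A)$ is the canonical surjection.
For Noetherian $A$ it equals $\edim(A) - \dim(A)$, because
$\dim(\gr(A)) = \dim(A)$.

Let $X$ be a scheme of finite type over a field $k$, with smooth locus $X_\sm$
and arc space $X_\infty$. We view a point $\alpha \in X_\infty$ with residue
field $L$ as a morphism $\Spec L[[t]] \to X$, and write $\alpha(0)$ and
$\alpha(\eta)$ for the images of the closed point and the generic point. The
$t$-adic order of the pull-back of an ideal is denoted by $\ord_\alpha$.
Irreducible components carry their reduced structure, and the Jacobian ideal
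of a component $X^0$ of dimension $d$ is
$\Jac_{X^0} := \Fitt^d(\Omega_{X^0/k})$.

\begin{introtheorem}
\label{t:main}
Let $X$ be a scheme of finite type over any field $k$, and let
$\alpha \in X_\infty$ be any point.
\begin{enumerate}
\item
$\ecodim(\cO_{X_\infty,\alpha})$ is finite if and only if
$\alpha(\eta) \in X_\sm$.
\item
If $\alpha(\eta) \in X_\sm$ and $X^0$ is the irreducible component of $X$
through $\alpha(\eta)$, then
\[
  \ecodim(\cO_{X_\infty,\alpha}) \le \ord_\alpha(\Jac_{X^0}).
\]
\end{enumerate}
\end{introtheorem}

Chiu, de Fernex, and Docampo state (1) when $k$ has characteristic zero or
$\alpha$ is $k$-rational, and (2) when $k$ is perfect; see the introduction of
\cite{CdFD22}, and Theorem~8.5 and Corollary~8.8 there. Arbitrary arcs over a
perfect field are treated in \cite[Theorem~9.8]{CdFD24}. More recently, Chiu
\cite{Chi25} has studied the embedding codimension over perfect fields by
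extending the theorem of Drinfeld, Grinberg, and Kazhdan \cite{GK00,Dri02} to
non-rational arcs, and Docampo, Miller, and Overton-Walker \cite{DMO26} have
used derived arc spaces to carry the underlying results on cotangent maps over
to imperfect fields. We know of no reference for Theorem~\ref{t:main} at
non-rational arcs over an imperfect field, but our main concern is the proof.

The argument in \cite{CdFD22} rests on the description of the differentials of
jet schemes and arc spaces from \cite{dFD20}. For the upper bound, that
description is used to compute embedding dimensions of jet schemes, and again
to show that a general linear projection of $X$ induces an isomorphism of
cotangent spaces at $\alpha$; the projection is what allows the passage from
jets to arcs. For the converse, it is used to estimate the rank of the
truncation maps, and the estimate is combined with the finiteness of the number
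of irreducible components of $X_\infty$ \cite{Reg09,NS10} and a bound on the
dimensions of their truncations.

The proof given here does without the description of the differentials, the
general projection, and the theorem on irreducible components. It involves no
completions and no change of ground field. These are replaced by two
observations about local rings.

The first is that a bound on the embedding codimension passes to the colimit of
\emph{any} sequence of Noetherian local rings and local maps. After Drinfeld's
reduction to a complete intersection, the upper bound then comes down to
counting equations.

The second is that, in a local ring of finite embedding codimension containing
a field, elements whose differentials are independent modulo a fixed
finite-dimensional space are algebraically independent over the prime field.
If the fiber of $\Omega_{X/k}$ at $\alpha(\eta)$ has dimension $r$, this
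applies to all but finitely many coefficients of $r$ coordinates of the
universal arc. Those $r$ power series must then be algebraically independent.
Thus $X$ has dimension at least $r$ at $\alpha(\eta)$, which means that it is
smooth there. Since prime fields are perfect, no separability assumption is
needed.

Three ingredients are borrowed, and are proved again below: the reduction to a
complete intersection \cite{Dri02}, the plan of bounding the embedding
codimension first on jet schemes \cite{CdFD22}, and a transcendence degree
count of Denef and Loeser \cite{DL99}.

Section~\ref{s:local} contains the two observations, and Section~\ref{s:arcs}
applies them to arc spaces. In Section~\ref{s:DGK} we recover the converse to
the Drinfeld--Grinberg--Kazhdan theorem obtained in \cite{CdFD22}. The results
of that paper on formal embedding codimension and on Drinfeld models are not
discussed. Theorem~\ref{t:main} is the combination of Theorems~\ref{t:bound}
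and~\ref{t:smooth}.

\section{Embedding codimension of local rings}
\label{s:local}

We begin with a standard fact on polynomial rings in arbitrarily many
variables (compare \cite[Section~3]{ESS19} and \cite[Lemma~8.4]{CdFD22}).

\begin{lemma}
\label{l:height}
Let $S = L[y_i \mid i \in I]$ be a polynomial ring over a field and
$\fa \subset S$ a proper homogeneous ideal. For finite $J \subset I$, put
$S_J := L[y_j \mid j \in J]$. Then
\[
  \height(\fa) = \sup_J \height(\fa \cap S_J).
\]
If this number is finite, then $\fa \subset (y_j \mid j \in J)$ for some finite
$J$.
\end{lemma}

\begin{proof}
A chain of primes of $S_J$ extends to a chain of the same length when variables
are adjoined. Hence contraction to $S_J$ does not increase heights, and
$\height(\fa)$ is at least the supremum $h$.

Suppose that $h$ is finite and attained at $J$. The primes of $S_J$ of height
$h$ containing $\fa \cap S_J$ are minimal over it, so they are homogeneous and
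finite in number. Call them $\fp_1,\dots,\fp_s$. We claim that
$\fa \subset \fp_l S$ for some $l$. If not, choose
$g_l \in \fa \setminus \fp_l S$ for each $l$, a finite set $J' \supset J$ with
all $g_l \in S_{J'}$, and a prime $\fq$ of $S_{J'}$ of height at most $h$
containing $\fa \cap S_{J'}$. Then $\fq \cap S_J$ is one of the $\fp_l$. Since
$\fp_l S_{J'}$ is a prime of height $h$ inside $\fq$, the two are equal, which
contradicts $g_l \in \fq$.

For this $l$ we have $\fa \subset \fp_l S \subset (y_j \mid j \in J)$. Moreover
$\height(\fp_l S) \le h$, because a finite chain of primes inside $\fp_l S$
contracts, for $J'$ large, to a chain of the same length inside $\fp_l S_{J'}$.
\end{proof}

The next proposition takes the place of \cite[Theorem~8.3]{CdFD22}, which
concerns the local rings of jet schemes. The case $e = 0$ appears in
\cite[Section~3]{CDS26}.

\begin{proposition}
\label{p:colimit}
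Let $(A,\fm,L)$ be the colimit of a sequence of Noetherian local rings
$(A_n,\fm_n,L_n)$ and local homomorphisms. If $\ecodim(A_n) \le e$ for all $n$,
then $\ecodim(A) \le e$.
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_s \in \fm$ be linearly independent modulo $\fm^2$, and let
$\fb$ be the kernel of the map $L[Y_1,\dots,Y_s] \to \gr(A)$ that they define.
By Lemma~\ref{l:height}, it suffices to show that $\height(\fb) \le e$.

Put $G_n := \gr(A_n) \otimes_{L_n} L$. Each power of $\fm$ is the colimit of
the corresponding powers of the $\fm_n$, so $\gr(A) = \varinjlim G_n$. Lift the
$y_i$ compatibly to $\fm_n$ for all large $n$. The kernels of the resulting
maps $L[Y_1,\dots,Y_s] \to G_n$ increase with $n$ and have union $\fb$, so one
of them equals $\fb$. Fix such an $n$.

The lifts are linearly independent in $\fm_n/\fm_n^2$. Completing them to a
basis, we write $G_n$ as the quotient of a polynomial ring over $L$ in
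$\edim(A_n)$ variables. As $\dim(G_n) = \dim(A_n)$, the kernel has height
$\ecodim(A_n) \le e$. The ideal $\fb$ is the contraction of this kernel to
$L[Y_1,\dots,Y_s]$, and so $\height(\fb) \le e$.
\end{proof}

Our second observation plays the role that \cite[Proposition~6.6]{CdFD22} has
in the original proof. Like that result, it tests $A$ by mapping a Noetherian
local ring into it.

\begin{proposition}
\label{p:independence}
Let $(A,\fm,L)$ be a local ring containing a prime field $k_0$, with
$\ecodim(A) < \infty$. Then there is a finite set $W \subset \fm$ with the
following property. If $u_1,\dots,u_s \in A$, and if there are derivations
$D_1,\dots,D_s \colon A \to L$ that vanish on $W$ and satisfy
$D_i(u_j) = \delta_{ij}$, then $u_1,\dots,u_s$ are algebraically independent
over $k_0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:height}, there is a finite set $W \subset \fm$ whose span
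$V \subset \fm/\fm^2$ generates an ideal of $\Sym_L(\fm/\fm^2)$ containing
$\ker(\gamma)$.

Given $u_i$ and $D_i$ as in the statement, map $k_0[U_1,\dots,U_s]$ to $A$ by
$U_i \mapsto u_i$. Localizing at the preimage of $\fm$, we get a regular local
ring $(B,\fn,K)$ and a local homomorphism $\varphi \colon B \to A$. We show
that $\varphi$ is injective.

Let $g_1,\dots,g_h$ be a regular system of parameters of $B$. Since $k_0$ is
perfect, the last term of the exact sequence
\[
  \fn/\fn^2 \to \Omega_{B/k_0} \otimes_B K \to \Omega_{K/k_0} \to 0
\]
has dimension $\trdeg(K/k_0) = s-h$. Thus the matrix
$(\partial g_l/\partial U_i)$ has rank $h$ over $K$. By the chain rule, its
image over $L$ is $(D_i(\varphi(g_l)))$. The $D_i$ induce $L$-linear forms on
$(\fm/\fm^2)/V$, so the classes of $\varphi(g_1),\dots,\varphi(g_h)$ in this
space are linearly independent. As $\gr(B)$ is the polynomial ring over $K$ on
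the classes of the $g_l$, the composition
\[
  \gr(B) \xrightarrow{\ \gr(\varphi)\ } \gr(A)
  = \Sym_L(\fm/\fm^2)/\ker(\gamma)
  \longrightarrow \Sym_L\big((\fm/\fm^2)/V\big)
\]
is injective. Hence $\gr(\varphi)$ is injective, and so is $\varphi$ because
$\bigcap_i \fn^i = 0$.
\end{proof}

\section{Embedding codimension at an arc}
\label{s:arcs}

Throughout this section, $X$ is a scheme of finite type over a field $k$,
$\alpha$ is a point of $X_\infty$, and $(A,\fm,L)$ is the local ring
$\cO_{X_\infty,\alpha}$. Replacing $X$ by an affine neighborhood of
$\alpha(0)$, we assume that $X = \Spec R \subset \A^N$ with
$R = k[x_1,\dots,x_N]/I$.

Put $x_i(t) := \sum_{j \ge 0} x_i^{(j)} t^j$, where the $x_i^{(j)}$ are new
variables, and for $f \in k[x_1,\dots,x_N]$ write
$f(x(t)) = \sum_{j \ge 0} f^{(j)} t^j$. Then $X_\infty$ is the closed subscheme
of $\A^N_\infty = \Spec k[x_i^{(j)}]$ defined by the $f^{(j)}$ for $f \in I$
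and $j \ge 0$. We use the same symbols for the images of these polynomials in
$A$. Let $a \in L[[t]]^N$ be the reduction of $x(t)$ modulo $\fm$. A polynomial
$f$ vanishes at $\alpha(\eta)$ exactly when $f(a) = 0$.

All we need to know about differentials on jets and arcs is Taylor's formula
\begin{equation}
\label{eq:taylor}
  f(a + \epsilon v)
  = f(a) + \epsilon \sum_{i=1}^N \frac{\partial f}{\partial x_i}(a)\, v_i,
  \qquad v \in L[[t]]^N, \quad \epsilon^2 = 0.
\end{equation}

\begin{theorem}
\label{t:bound}
If $\alpha(\eta) \in X_\sm$ and $X^0$ is the irreducible component of $X$
through $\alpha(\eta)$, then
$\ecodim(A) \le \ord_\alpha(\Jac_{X^0}) < \infty$.
\end{theorem}

\begin{proof}
Let $c := N - \dim(X^0)$ and $e := \ord_\alpha(\Jac_{X^0})$. The schemes $X$
and $X^0$ coincide near the smooth point $\alpha(\eta)$, so $e$ is finite. By
the definition of the Jacobian ideal, there are $f_1,\dots,f_c$ in the ideal of
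$X^0$ such that the $c \times N$ matrix
\[
  M := \Big(\frac{\partial f_l}{\partial x_i}(a)\Big)
\]
has a $c \times c$ minor of order $e$. The scheme $V(f_1,\dots,f_c)$ contains
$X^0$ and is smooth of dimension $\dim(X^0)$ at $\alpha(\eta)$, so it too
coincides with $X^0$ near $\alpha(\eta)$. By Lemma~\ref{l:generic} below, we
may assume that $I = (f_1,\dots,f_c)$.

Let $P_n$ be the localization of $k[x_i^{(j)} \mid j < n]$ at the preimage of
$\fm$, and let $A_n$ be its quotient by the $cn$ elements $f_l^{(j)}$ with
$j < n$. Then $P_n$ is regular and $A = \varinjlim A_n$. Krull's height theorem
gives
\[
  \dim(A_n) \ge \dim(P_n) - cn.
\]
By \eqref{eq:taylor}, the Jacobian matrix of these $cn$ elements, evaluated at
$\alpha$, is the matrix of the $L$-linear map
\[
  M \colon (L[t]/(t^n))^N \to (L[t]/(t^n))^c.
\]
The cokernel of this map has dimension at most $e$, because a square matrix
over $L[[t]]$ whose determinant has order $e$ has a cokernel of length $e$.
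Therefore the $cn$ elements span a subspace of dimension at least $cn - e$ in
the cotangent space of $P_n$, that is,
\[
  \edim(A_n) \le \dim(P_n) - cn + e.
\]
Subtracting, we get $\ecodim(A_n) \le e$ for all $n$, and
Proposition~\ref{p:colimit} applies.
\end{proof}

The lemma used in the proof goes back to \cite{Dri02}; see also
\cite[Lemma~8.6]{CdFD22} and \cite[Section~2.1]{Chi25}.

\begin{lemma}
\label{l:generic}
Let $X' \subset \A^N$ be a closed subscheme that coincides with $X$ near
$\alpha(\eta)$. Then $\alpha \in X'_\infty$, and the local rings $A$ and
$\cO_{X'_\infty,\alpha}$ have isomorphic associated graded rings, hence the
same embedding codimension.
\end{lemma}

\begin{proof}
Let $g$ be in the ideal of $X'$, and choose a polynomial $h$ with $hg \in I$
and $h(a) \ne 0$. Then $h(x(t))\,g(x(t)) = 0$ in $A[[t]]$. Suppose that all
coefficients of $g(x(t))$ lie in $\fm^s$, as is the case for $s = 0$. The class
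of $g(x(t))$ in $(\fm^s/\fm^{s+1})[[t]]$ is then killed by the nonzero series
$h(a) \in L[[t]]$. Looking at terms of lowest order in $t$, we see that this
class is zero. By induction, $g^{(j)} \in \fm^s$ for all $j$ and $s$.

Thus the equations of $X'_\infty$ vanish in $A/\fm^s$ for every $s$, and in
particular $\alpha \in X'_\infty$. The same holds with $X$ and $X'$ exchanged.
So the two local rings, taken modulo the $s$-th powers of their maximal ideals,
are the same quotient of $\cO_{\A^N_\infty,\alpha}$ for every $s$.
\end{proof}

For the converse we use the Jacobian criterion in the following form, valid
over any field \cite[Tag~00TT]{Stacks}: $X$ is smooth at a point $p$ if and
only if the fiber of $\Omega_{X/k}$ at $p$ has dimension at most $\dim_p(X)$,
the largest dimension of an irreducible component through $p$.

\begin{theorem}
\label{t:smooth}
If $\ecodim(A) < \infty$, then $\alpha(\eta) \in X_\sm$.
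\end{theorem}

\begin{proof}
Let $k_0$ be the prime field of $k$, and let $W \subset \fm$ be as in
Proposition~\ref{p:independence}. Consider the $L(\!(t)\!)$-vector space
\[
  T := \Big\{ v \in L(\!(t)\!)^N \Bigm|
  \sum_i \frac{\partial f}{\partial x_i}(a)\, v_i = 0
  \text{ for all } f \in I \Big\}.
\]
Its dimension $r$ is that of the fiber of $\Omega_{X/k}$ at $\alpha(\eta)$, so
we must show that $\dim_{\alpha(\eta)}(X) \ge r$.

Let $v \in T \cap L[[t]]^N$. By \eqref{eq:taylor}, the substitution
$x(t) \mapsto a + \epsilon v$ defines a $k$-homomorphism $A \to L[\epsilon]$
lifting the residue map. This gives a $k$-derivation $D_v \colon A \to L$ that
sends $x_i^{(j)}$ to the coefficient of $t^j$ in $v_i$. The elements of $W$ are
fractions in finitely many of the $x_i^{(j)}$, so $D_v$ vanishes on $W$
whenever $v$ is divisible by a sufficiently high power of $t$.

After renumbering the coordinates, $T$ has a basis $\tau_1,\dots,\tau_r$ whose
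first $r$ coordinates form the identity matrix. Choose $n_0 \ge 0$ so that, for
all $i \le r$ and $j \ge n_0$, the vector $t^j\tau_i$ lies in $L[[t]]^N$ and
$D_{t^j\tau_i}$ vanishes on $W$. We have
\[
  D_{t^j\tau_i}\big(x_{i'}^{(j')}\big) = \delta_{ii'}\,\delta_{jj'}
  \qquad \text{for } i' \le r.
\]
By Proposition~\ref{p:independence}, the elements $x_i^{(j)} \in A$ with
$i \le r$ and $j \ge n_0$ are algebraically independent over $k_0$.

The nonzero elements of the polynomial ring they generate over $k_0$ form a
multiplicative subset of $A$ not containing $0$. Choose a prime $\fq \subset A$
disjoint from it. Our elements remain algebraically independent over $k_0$ in
the fraction field $E$ of $A/\fq$. By Lemma~\ref{l:tails} below, the images of
$x_1,\dots,x_r$ under
\[
  R \to (A/\fq)[[t]] \subset E[[t]], \qquad x_i \mapsto x_i(t),
\]
are algebraically independent over $E$, hence over $k$. The kernel $\fp$ of
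this map is therefore a prime with $\dim(R/\fp) \ge r$. Since
$\fq \subset \fm$, every $f \in \fp$ satisfies $f(a) = 0$. So the irreducible
closed set $V(\fp)$ contains $\alpha(\eta)$, and
$\dim_{\alpha(\eta)}(X) \ge r$.
\end{proof}

The remaining lemma is proved by the argument that Denef and Loeser use to
bound the dimension of the set of truncated arcs \cite[Lemma~4.3]{DL99},
applied to a single equation.

\begin{lemma}
\label{l:tails}
Let $E$ be a field with prime field $k_0$, and let
$b_i = \sum_j b_{ij}t^j \in E[[t]]$ for $1 \le i \le r$. If, for some $n_0$,
the coefficients $b_{ij}$ with $j \ge n_0$ are algebraically independent over
$k_0$, then $b_1,\dots,b_r$ are algebraically independent over $E$.
\end{lemma}

\begin{proof}
Put $b = (b_1,\dots,b_r)$, and suppose that $F(b) = 0$ for some nonzero
$F \in E[Y_1,\dots,Y_r]$. Let $E_n \subset E$ be the subfield generated by the
coefficients of $F$ and the $b_{ij}$ with $j < n$. Write $b = p + t^n q$, where
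$p \in E_n[t]^r$ has degree less than $n$ and $q \in E[[t]]^r$. The
substitution $Y \mapsto p + t^nY$ is invertible over $E_n(t)$, so
$F(p + t^nY)$ is nonzero, and we can write
\[
  F(p + t^nY) = t^m G(t,Y)
  \qquad \text{with } G \in E_n[t,Y] \text{ and } G(0,Y) \ne 0.
\]
From $G(t,q) = 0$ we get $G(0,b_{1n},\dots,b_{rn}) = 0$. Hence
$\trdeg(E_{n+1}/E_n) \le r-1$ for every $n$, and
\[
  r(n-n_0) \le \trdeg(E_n/k_0) \le \trdeg(E_0/k_0) + (r-1)n.
\]
As $E_0$ is finitely generated, this fails for large $n$.
\end{proof}

\section{On the converse to the Drinfeld--Grinberg--Kazhdan theorem}
\label{s:DGK}

Let $X$ be a scheme of finite type over a field $k$, and let
$\alpha \in X_\infty(k)$. A \emph{formal model} for $\alpha$ is a $k$-scheme
$Z$ of finite type, with a point $z \in Z(k)$, for which there is an
isomorphism of topological $k$-algebras
\[
  \widehat{\cO_{X_\infty,\alpha}} \simeq
  \widehat{\cO_{Z,z}} \mathbin{\widehat\otimes_k} k[[u_i \mid i \in \N]].
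\]
Here the power series ring is the completion of the polynomial ring at the
origin, and completions carry the limit topology. By \cite{GK00,Dri02}, a
formal model exists if $X$ is smooth of positive dimension at $\alpha(\eta)$.
As in \cite[Section~9]{CdFD22}, Theorem~\ref{t:main} shows that smoothness is
necessary.

\begin{corollary}
\label{c:DGK}
If $\alpha \in X_\infty(k)$ has a formal model $(Z,z)$, then
$\alpha(\eta) \in X_\sm$ and
\[
  \ecodim(\cO_{Z,z}) = \ecodim(\cO_{X_\infty,\alpha})
  \le \ord_\alpha(\Jac_{X^0}),
\]
where $X^0$ is the irreducible component of $X$ through $\alpha(\eta)$.
\end{corollary}

\begin{proof}
For any local ring $(A,\fm)$, the kernel of $\widehat A \to A/\fm^s$ is the
closure of the $s$-th power of the maximal ideal of $\widehat A$. So the
topological ring $\widehat A$ determines $\gr(A)$, and we obtain
\[
  \gr(\cO_{X_\infty,\alpha}) \simeq \gr(\cO_{Z,z})[u_i \mid i \in \N].
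\]
Thus the ideal $\ker(\gamma)$ of $\cO_{X_\infty,\alpha}$ is extended from that
of $\cO_{Z,z}$ by adjoining variables. By Lemma~\ref{l:height}, the two ideals
have the same finite height. Now apply Theorem~\ref{t:main}.
\end{proof}

\begin{example}
The bound is attained for every value $e$ of $\ord_\alpha(\Jac_{X^0})$, as
observed in \cite[Example~9.6]{CdFD22}. Take $X = V(xy - zw) \subset \A^4$ and
$\alpha = (t^e,0,0,0)$, so that $\ord_\alpha(\Jac_X) = e$. With
$x(t) = t^e + \xi(t)$, the equations of $X_\infty$ read
\[
  t^e y(t) + \xi(t)y(t) - z(t)w(t) = 0.
\]
Hence all $y^{(j)}$ lie in $\fm^2$, the coefficients of $\xi$, $z$, and $w$
give a basis of $\fm/\fm^2$, and $\ker(\gamma)$ contains the quadrics
$(zw)^{(j)}$ for $j < e$. Their zero set is the union of the linear spaces
$\{\ord z \ge i,\ \ord w \ge e-i\}$ for $0 \le i \le e$, each of codimension
$e$. So $\ecodim(\cO_{X_\infty,\alpha}) \ge e$, and equality holds by
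Theorem~\ref{t:main}.
\end{example}

\begin{thebibliography}{CdFD24}

\bibitem[Chi25]{Chi25}
C.~H. Chiu,
\emph{The Drinfeld--Grinberg--Kazhdan theorem and embedding codimension of the
arc space}, arXiv:2504.05073.

\bibitem[CDS26]{CDS26}
C.~H. Chiu, A.~Danelon, and A.~Snowden,
\emph{The singular locus of a GL-variety}, arXiv:2605.30726.

\bibitem[CdFD22]{CdFD22}
C.~Chiu, T.~de~Fernex, and R.~Docampo,
\emph{Embedding codimension of the space of arcs},
Forum Math. Pi \textbf{10} (2022), e4; arXiv:2001.08377.

\bibitem[CdFD24]{CdFD24}
C.~Chiu, T.~de~Fernex, and R.~Docampo,
\emph{On arc fibers of morphisms of schemes},
J. Eur. Math. Soc., doi:10.4171/JEMS/1500; arXiv:2206.08060.

\bibitem[dFD20]{dFD20}
T.~de~Fernex and R.~Docampo,
\emph{Differentials on the arc space},
Duke Math. J. \textbf{169} (2020), 353--396.

\bibitem[DL99]{DL99}
J.~Denef and F.~Loeser,
\emph{Germs of arcs on singular algebraic varieties and motivic integration},
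Invent. Math. \textbf{135} (1999), 201--232.

\bibitem[DMO26]{DMO26}
R.~Docampo, L.~E. Miller, and C.~E. Overton-Walker,
\emph{Derived jet and arc spaces}, arXiv:2604.08429.

\bibitem[Dri02]{Dri02}
V.~Drinfeld,
\emph{On the Grinberg--Kazhdan formal arc theorem}, arXiv:math/0203263.

\bibitem[ESS19]{ESS19}
D.~Erman, S.~V Sam, and A.~Snowden,
\emph{Big polynomial rings and Stillman's conjecture},
Invent. Math. \textbf{218} (2019), 413--439.

\bibitem[GK00]{GK00}
M.~Grinberg and D.~Kazhdan,
\emph{Versal deformations of formal arcs},
Geom. Funct. Anal. \textbf{10} (2000), 543--555.

\bibitem[NS10]{NS10}
J.~Nicaise and J.~Sebag,
\emph{Greenberg approximation and the geometry of arc spaces},
Comm. Algebra \textbf{38} (2010), 4077--4096.

\bibitem[Reg09]{Reg09}
A.~J. Reguera,
\emph{Towards the singular locus of the space of arcs},
Amer. J. Math. \textbf{131} (2009), 313--350.

\bibitem[Stacks]{Stacks}
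\emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
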